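\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\def\eps{\epsilon}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\qP{\mathbf P}
\def\qE{\mathbf E}
\def\U{\mathbf U}
\def\re{\mathbf e}
\def\one{\mathbf 1}
\def\T{\mathcal T}
\def\Q{\mathcal Q}
\def\G{\mathcal G}
\def\wst{\mathsf{WST}}
\def\mst{\mathsf{MST}}
\def\wmsf{\mathsf{WMSF}}
\def\fmsf{\mathsf{FMSF}}
\def\lmsf{\mathsf{MSF}^{(2)}}
\def\Ex{\mathrm{Ex}}
\def\Ent{\mathrm{Ent}}
\def\vol{\mathrm{vol}}
\def\supp{\operatorname{supp}}

\title{The freezing of random spanning trees: a universal law on finite graphs and a new minimal spanning forest on groups}
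\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of a graph $G$ the conductances $\exp(-\beta U_e)$, with i.i.d.~uniform labels $U_e$. We determine how the weighted spanning tree $\wst^\beta(G)$ freezes as $\beta\to\infty$.

Let $G$ be a finite $3$-edge-connected simple graph with $m\to\infty$ edges. If $\beta$ is much larger than the degrees, then $\wst^\beta(G)$ is the minimum spanning tree perturbed by independent edge swaps, up to relative entropy $o(m/\beta)$. The resulting asymptotics do not depend on the graph:
\begin{itemize}
\item[] the mean number of new edges is $(\log 2)\,m/\beta$, and the mean entropy is $\pi^2m/(6\beta)$,
\item[] the two trees coincide with probability $2^{-m/\beta}+o(1)$, and
\item[] the $k^{th}$ lightest tree is longer than the lightest by $3(\log k)^2/(\pi^2m)$, for large $k$ in the corresponding range.
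\end{itemize}
We also answer a question of K\'usz: on $K_n$, the models and their generating algorithms start to agree exactly at the orders $\beta=n^2$ and $\beta=n^3$.

On infinite Cayley graphs, a new object appears. The wired forest freezes into the wired minimal spanning forest. The free forest also freezes, but in general not into the free minimal spanning forest. Its limit is obtained by deleting the largest edge of every square-summable limit of cycles, and its expected degree is determined by the first $\ell^2$-Betti number. The proof applies to all invariant determinantal projection measures. It also gives the local limit of minimum spanning acycles in every dimension.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

The following model was introduced independently by K\'usz \cite{K24} and by Makowiec, Salvi and Sun \cite{MSS}.

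\begin{defi}
Let $G=(V,E)$ be a finite connected graph without loops, and let $m:=|E|$. Parallel edges are allowed. Take i.i.d.~$\mathrm{Unif}[0,1]$ labels $\U=\{U_e\}_{e\in E}$, and put $L(T):=\sum_{e\in T}U_e$. Given $\U$ and $\beta>0$, the \emph{weighted spanning tree} $\wst^\beta(G)$ equals a spanning tree $T$ with probability proportional to $e^{-\beta L(T)}$. The minimizer of $L$ is denoted by $\mst(G)$. We write $\Ent(\beta)$ for the Shannon entropy of $\wst^\beta(G)$ given $\U$.
\end{defi}

The model is a path from the uniform spanning tree, which belongs to the theory of electric networks, to the minimum spanning tree, which belongs to percolation. The basic question is when and how the second theory takes over.

For the complete graph, \cite{K24} locates several transitions up to logarithmic factors. The trees $\wst^\beta(K_n)$ and $\mst(K_n)$ coincide with high probability if $\beta\gg n^2\log n$, and they differ if $\beta\ll n^2$. The Aldous-Broder algorithm adds its edges in the same order as Prim's algorithm if $\beta\gg n^3\log n$, and it does not if $\beta\ll n^3$. On a general graph, the two trees share almost all their edges if $\beta\gg (m/|V|)\log |V|$ \cite{K25}. The proofs of agreement use that an edge is very unlikely to replace another one whose conductance is polynomially larger. This costs a logarithm, and it does not describe the replacements that really occur.

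In this paper we describe these replacements, and we find that their statistics are the same on all well-connected finite graphs. We then study infinite graphs. There it is not clear in advance that a zero temperature limit exists, and with free boundary conditions the natural guess for it is wrong.

\subsection{Main results and open questions}

The trees $\wst^\beta(G)$ and $\mst(G)$ are always built from the same labels, and they are identified with their edge sets. The symbols $\P$ and $\E$ include the randomness of the labels.

\paragraph{Bounds on every graph.} The Aldous-Broder algorithm runs the random walk with conductances $e^{-\beta U_e}$, and it adds the edge of first entrance to each new vertex. Prim's algorithm repeatedly adds the edge of smallest label leaving the current tree. They generate $\wst^\beta(G)$ and $\mst(G)$, respectively.

\begin{theorem}\label{thm:bounds}
Let $G$ be any finite connected graph, and let $\beta>0$.
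\begin{itemize}
\item[a)] We have
\begin{gather*}
\E\,|\wst^\beta(G)\setminus\mst(G)|\le\frac{4m}{\beta},\qquad \E\,\Ent(\beta)\le\frac{\pi^2m}{3\beta},\\
\E\big[L(\wst^\beta(G))-L(\mst(G))\big]\le\frac{\pi^2m}{3\beta^2}.
\end{gather*}
\item[b)] Started from the same vertex, the two algorithms add the same edge in every step with probability at least $1-4|V|m/\beta$.
\end{itemize}
\end{theorem}
The proof is in Subsection \ref{subsec:bounds}. Together with the disagreement results of \cite{K24} quoted above, it places the two transitions on $K_n$ at the orders $n^2$ and $n^3$. This solves Problem 2 of \cite{K24}.

\paragraph{The universal law.} For an edge $e$, let $d_e$ be the smaller of the degrees of its endpoints.

\begin{defi}\label{def:cold}
A sequence $(G_n,\beta_n)$ is \emph{cold} if each $G_n$ is $3$-edge-connected and, for every $\eps>0$, the proportion of edges of $G_n$ with $d_e>\eps\beta_n$ tends to $0$.
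\end{defi}

Examples are $K_n$ with $\beta_n\gg n$, tori of a fixed dimension at least two with $\beta_n\to\infty$ arbitrarily slowly, and all $3$-edge-connected $d_n$-regular graphs with $\beta_n\gg d_n$. In a simple graph, at most $2m^2/D^2$ edges have $d_e\ge D$, because at most $2m/D$ vertices have degree at least $D$. So simple $3$-edge-connected graphs with $\beta_n\gg\sqrt{|E(G_n)|}$ are also cold. We usually omit the index $n$.

For $e\notin\mst(G)$, consider the path of $\mst(G)$ between the endpoints of $e$. Its edge of largest label is the \emph{partner} $e^*$ of $e$, and $\Delta_e:=U_e-U_{e^*}$ is the \emph{gap} of $e$. We call $e$ \emph{leading} if it has the smallest label among the edges outside $\mst(G)$ with the same partner. Choosing any set of leading edges and swapping each of them with its partner produces a spanning tree. Let $\Q$ be the family of these trees.

Given $\U$ and the event $\{\wst^\beta(G)\in\Q\}$, the swaps are independent, with probabilities $1/(1+e^{\beta\Delta_e})$. The relative entropy of this independent model with respect to the true one is $-\log\P(\wst^\beta(G)\in\Q\mid\U)$.

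\begin{theorem}\label{thm:law}
For every cold sequence, the following holds.
\begin{itemize}
\item[a)] $\E\big[-\log\P(\wst^\beta(G)\in\Q\mid\U)\big]=o(m/\beta)$.
\item[b)] Let $\T$ and $\T'$ be copies of $\wst^\beta(G)$ that are independent given $\U$. Then
\begin{align*}
\E\,|\T\setminus\mst(G)|&\sim(\log 2)\,\frac m\beta, & \E\,|\T\setminus\T'|&\sim\frac m\beta,\\
\E\big[L(\T)-L(\mst(G))\big]&\sim\frac{\pi^2}{12}\,\frac m{\beta^2}, & \E\,\Ent(\beta)&\sim\frac{\pi^2}{6}\,\frac m\beta .
\end{align*}
\end{itemize}
\end{theorem}
We prove this in Subsections \ref{subsec:merging}--\ref{subsec:swaps}. No symmetry or local convergence of the graphs is assumed. Some connectivity is needed: on a cycle, any two spanning trees differ by at most one swap.

\paragraph{Agreement of the models and the lightest trees.} List the spanning trees as $T_1,T_2,\ldots$ in increasing order of length. Let $k_0$ be the smallest $k$ for which $T_1,\ldots,T_k$ carry at least half of the law of $\wst^\beta(G)$ given $\U$. Question 6 of \cite{MSS} asks, for $K_n$, whether the lengths $L(T_k)$ have a scaling limit and how large $k_0$ is.

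\begin{theorem}\label{thm:spectrum}
Let $G_n$ be simple $3$-edge-connected graphs with $m\to\infty$.
\begin{itemize}
\item[a)] For every positive sequence $\beta=\beta_n$,
$$\P\big(\wst^\beta(G)=\mst(G)\big)=2^{-m/\beta}+o(1).$$
If $m/\beta\to\lambda_0\in(0,\infty)$, then $|\wst^\beta(G)\setminus\mst(G)|$ converges in distribution to $\mathrm{Poisson}(\lambda_0\log2)$.
\item[b)] The sequence $\big(m(L(T_k)-L(T_1))\big)_{k\ge1}$ converges in finite-dimensional distributions. The limit is the increasing list of the sums of all finite subsets of a rate one Poisson process on $(0,\infty)$.
\item[c)] If $k\to\infty$ and $(G,m/\log k)$ is cold, then in probability
$$L(T_k)-L(T_1)\sim\frac{3}{\pi^2}\,\frac{(\log k)^2}{m}.$$
\item[d)] If $(G,\beta)$ is cold and $\beta\ll m$, then $\log k_0\sim\pi^2m/(6\beta)$ in probability.
\end{itemize}
\end{theorem}
The proof is in Subsection \ref{subsec:spectrum}. On $K_n$, part c) covers the range $1\ll\log k\ll n$.

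\paragraph{Zero temperature on infinite graphs.} Let $G$ be a Cayley graph of an infinite finitely generated group $\Gamma$, and let $b_1(\Gamma)$ be the first $\ell^2$-Betti number. Exhaust $G$ by finite subgraphs, with wired or free boundary conditions. Given $\U$, the weighted spanning trees converge to forests $\mathsf{WSF}^\beta$ and $\mathsf{FSF}^\beta$ \cite{BLPS}. The minimum spanning trees converge to forests $\wmsf$ and $\fmsf$ \cite{LPS}. An edge $e$ is in $\fmsf$ if and only if its endpoints lie in different clusters of $\{f:U_f<U_e\}$. It is in $\wmsf$ if, in addition, at least one of these two clusters is finite.

\begin{defi}
Let $\diamondsuit\subseteq\ell^2(E)$ be the closed linear span of the unit flows around the finite cycles of $G$. The \emph{$\ell^2$-minimal spanning forest} $\lmsf$ is obtained from $G$ by deleting every edge that has the largest label in the support of some element of $\diamondsuit$.
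\end{defi}

\begin{theorem}\label{thm:forests}
On every Cayley graph of $\Gamma$, the following holds.
\begin{itemize}
\item[a)] Almost surely, for every edge $e$, as $\beta\to\infty$,
$$\P(e\in\mathsf{WSF}^\beta\mid\U)\to\one[e\in\wmsf]\quad\text{and}\quad\P(e\in\mathsf{FSF}^\beta\mid\U)\to\one[e\in\lmsf].$$
\item[b)] $\wmsf\subseteq\lmsf\subseteq\fmsf$, and $\lmsf$ has expected degree $2+2b_1(\Gamma)$. Hence $\lmsf=\wmsf$ a.s.~if and only if $b_1(\Gamma)=0$.
\end{itemize}
Moreover, $\Gamma$ is amenable if and only if $\lmsf=\fmsf$ a.s.~on all of its Cayley graphs.
\end{theorem}
The proof is in Subsection \ref{subsec:forests}. So every nonamenable group has a Cayley graph on which the infinite volume limit and the zero temperature limit do not commute. If $b_1(\Gamma)>0$, then on such a graph $\lmsf$ differs from both classical minimal forests.

\paragraph{Higher dimensions.} Theorem \ref{thm:forests} comes from a general result on determinantal measures, Theorem \ref{thm:alternative}, which has a further consequence. Put i.i.d.~uniform labels on the $k$-simplices of a finite simplicial complex. Among the sets of $k$-simplices whose boundaries form a basis of the rational $(k-1)$-boundaries, the lightest one is the \emph{minimum spanning acycle}. For $k=1$ and a connected complex, this is the minimum spanning tree.

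\begin{theorem}\label{thm:acycles}
Let $X_n$ be finite simplicial complexes of uniformly bounded degree that converge locally, as seen from a uniformly chosen $k$-simplex. Then their minimum spanning acycles converge locally, jointly with the labelled complexes. The limit is obtained by deleting every $k$-simplex that has the largest label in the support of some square-summable real $k$-chain with zero boundary.
\end{theorem}
The proof is in Subsection \ref{subsec:acycles}.

\paragraph{Open problems.} We prove nothing here about diameters. In particular, we do not address the part of Question 6 of \cite{MSS} that concerns the diameter of $T_k$. Our results suggest the following questions.

\noindent{\bf Problem 1.} On $K_n$ with $\beta=cn^3$, does the probability that the two algorithms agree have an explicit limit?

\noindent{\bf Problem 2.} Is there a geometric description of the Cayley graphs on which $\lmsf=\fmsf$?

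\subsection{Outline of the paper}

Section \ref{sec:det} contains three lemmas about a network with fixed labels. In Section \ref{sec:finite} the labels are random. Its main step, Proposition \ref{prop:resistance}, shows that the effective resistance across a typical deleted edge is carried by a single other edge. Section \ref{sec:infinite} treats infinite graphs and complexes, and it can be read independently.

\subsection{Connection to earlier work}

The local limit, the overlap and the total length of the model are studied in \cite{K24,K25,Mak24}, and the model on Euclidean lattices in \cite{Mak25}. The overlap asymptotics in Theorem \ref{thm:law} answer the low temperature side of Question 3 of \cite{MSS}. From \cite{K24} we use a property of Prim's algorithm and the conditional law of the labels outside the minimum spanning tree. Single swaps are used there to prove disagreement.

Aldous, Bordenave and Lelarge \cite{ABL} compared the excess length of a tree with the gaps of its edges, in their proof of the quadratic order of the cost of near-minimal trees in lattice and Euclidean models. Lemma \ref{lemma:swaps} and its use in Theorem \ref{thm:bounds} follow their idea. The comparison of two explorations in Lemma \ref{lemma:merging} is the method of Aizenman, Kesten and Newman \cite{AKN}; see also \cite{GGR}.

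The expected degree of the free uniform spanning forest was identified by Lyons \cite{Ly09}. B\'erczi, Borb\'enyi, Lov\'asz and T\'oth \cite{BBLT} observe that the usual free greedy forests of a graphing need not be the bases of a matroid, since their density can depend on the ordering. The dimension count in Theorem \ref{thm:alternative} is close in spirit to Gaboriau's bound on $b_1$ in terms of $p_u-p_c$ \cite{Gab}, and to the area theorem for erasure channels \cite{AKB}.

For $k=1$, the local convergence in Theorem \ref{thm:acycles} is due to Aldous and Steele \cite{AS}. The weights of minimum spanning acycles of random complexes are studied in \cite{HS,HK}. Our proof uses the eigenvalue estimate behind L\"uck's approximation theorem \cite{Lu}.

\section{\texorpdfstring{$\wst^\beta$}{WST} on deterministic electric networks}\label{sec:det}

\subsection{Basics: thresholds, partners and entropy}

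In this section, $G$ is finite and connected, and the labels are fixed distinct numbers in $(0,1)$. For electric networks and spanning trees, we refer to Chapters 2, 4 and 11 of \cite{LP}.

\paragraph{Notation} We abbreviate $M:=\mst(G)$, $\T:=\wst^\beta(G)$ and $c(e):=e^{-\beta U_e}$. Probability and expectation with the labels fixed are $\qP$ and $\qE$, and $q_e:=\qP(e\in\T)$. For a vertex set $C$, its edge boundary is $\partial C$, and $\vol(C)$ is the sum of its degrees in $G$. Put
$$\Ex(T):=L(T)-L(M)\quad\text{and}\quad Z(\beta):=\sum_Te^{-\beta\,\Ex(T)}\ge1 .$$
Then
\begin{equation}\label{eq:thermo}
\Ent(\beta)=\log Z(\beta)+\beta\,\qE\,\Ex(\T)\quad\text{and}\quad\log Z(\beta)=\int_1^\infty\frac{\Ent(a\beta)}{a^2}\,da .
\end{equation}
The first identity is the definition of entropy. It shows that $\beta^{-1}\log Z(\beta)$ has derivative $-\Ent(\beta)/\beta^2$, and integrating this from $\beta$ to $\infty$ gives the second.

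Let $\phi(s):=1/(1+e^s)$ and $h(p):=-p\log p-(1-p)\log(1-p)$. The function $h(\phi(s))=\log(1+e^{-s})+s\phi(s)$ is even, and
\begin{equation}\label{eq:integrals}
\begin{gathered}
\int_0^\infty\phi=\log2,\qquad\int_{-\infty}^\infty\phi(1-\phi)=1,\\
\int_0^\infty\log(1+e^{-s})\,ds=\frac{\pi^2}{12},\qquad\int_0^\infty h(\phi(s))\,ds=\frac{\pi^2}6 .
\end{gathered}
\end{equation}

\begin{notation}\label{not:edge}
Let $e=(x,y)$ be an edge that is not a bridge.
\begin{itemize}
\item[$\circ$] The \emph{threshold} $\tau_e$ is the smallest $t$ such that $x$ and $y$ are connected in $\{f\ne e:U_f\le t\}$. The edge of label $\tau_e$ is the \emph{partner} $e^*$.
\item[$\circ$] Of the two clusters of $x$ and $y$ in $\{f\ne e:U_f<\tau_e\}$, let $C_e$ be the one of smaller volume. Ties are broken by a fixed ordering of the vertex sets. Let $N_e$ be the number of edges of $G-e$ between these two clusters.
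\item[$\circ$] Let $R_e$ be the effective resistance between $x$ and $y$ in $G-e$, and put
$$\rho_e:=R_e\,e^{-\beta\tau_e}\quad\text{and}\quad\eta_e:=\sum_{f\in\partial C_e\setminus\{e,e^*\}}e^{-\beta(U_f-\tau_e)} .$$
\end{itemize}
None of these objects depends on $U_e$. The \emph{gap} of $e$ is $\Delta_e:=|U_e-\tau_e|$.
\end{notation}

Kruskal's algorithm scans the edges in increasing order and keeps those that merge two clusters. Therefore $e\in M$ if and only if $U_e<\tau_e$. If $e\in M$, then $e^*$ is the largest edge of a cycle, so $e^*\notin M$. If $e\notin M$, then $e^*\in M$, and $e$ joins the two clusters that $e^*$ merges. In this case the definitions agree with those of Section \ref{sec:intro}.

\subsection{Swaps and the excess length}

\begin{lemma}\label{lemma:swaps}
\begin{itemize}
\item[a)] If the edges of $J\subseteq E\setminus M$ have distinct partners, then swapping each of them with its partner turns $M$ into a spanning tree of excess $\sum_{e\in J}\Delta_e$.
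\item[b)] For every spanning tree $T$, both $\sum_{e\in T\setminus M}\Delta_e$ and $\sum_{e\in M\setminus T}\Delta_e$ are at most $\Ex(T)$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Run Kruskal's algorithm, but for each $e\in J$ add $e$ in place of $e^*$. Every step merges the same two clusters as before.

b) By Brualdi's exchange theorem \cite{Br}, there is a bijection $\sigma:T\setminus M\to M\setminus T$ such that $\sigma(e)$ lies on the unique cycle of $M\cup\{e\}$. The largest label on this cycle is $U_e$, and the second largest is $\tau_e$. So $U_{\sigma(e)}\le\tau_e$ and $\tau_{\sigma(e)}\le U_e$, which gives $U_e-U_{\sigma(e)}\ge\max(\Delta_e,\Delta_{\sigma(e)})$. Now sum over $e\in T\setminus M$.
\end{proof}

\subsection{An edge and its partner}

\begin{lemma}\label{lemma:edge}
For every edge $e$ that is not a bridge,
\begin{gather}
q_e=\phi\big(\beta(U_e-\tau_e)-\log\rho_e\big),\label{eq:marginal}\\
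\log\rho_e\ge-\eta_e,\label{eq:cut}\\
\qP\big(|\T\cap\{e,e^*\}|\ne1\big)\le1-\frac{(1-\rho_e\eta_e)_+^2}{\rho_e}.\label{eq:pair}
\end{gather}
\end{lemma}
\begin{proof}
Kirchhoff's formula and the parallel law give $q_e=c(e)R_e/(1+c(e)R_e)$, which is (\ref{eq:marginal}). The cutset $\partial C_e\setminus\{e\}$ separates $x$ from $y$ in $G-e$, and its total conductance is $e^{-\beta\tau_e}(1+\eta_e)$. The Nash-Williams inequality yields $\rho_e\ge1/(1+\eta_e)$, hence (\ref{eq:cut}).

Let $i$ be the unit current flow from $x$ to $y$ in $G-e$. All voltages lie in an interval of length $R_e$, so $|i(f)|\le c(f)R_e$ for every $f$. The net current through the cutset is $1$, therefore $|i(e^*)|\ge1-\rho_e\eta_e$.

The resistance $R_e$ is the weighted number of spanning trees of $G/e$ divided by that of $G-e$. Differentiate $\log R_e$ with respect to $\log c(e^*)$. By Thomson's principle, the derivative of $R_e$ with respect to the resistance of $e^*$ is $i(e^*)^2$. We obtain
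$$\qP(e^*\in\T\mid e\notin\T)-\qP(e^*\in\T\mid e\in\T)=\frac{i(e^*)^2}{c(e^*)R_e}=\frac{i(e^*)^2}{\rho_e}.$$
So both $\qP(e^*\notin\T\mid e\notin\T)$ and $\qP(e^*\in\T\mid e\in\T)$ are at most $1-i(e^*)^2/\rho_e$, and (\ref{eq:pair}) follows.
\end{proof}

\subsection{One step of the two algorithms}

Let $U_{(1)}<\ldots<U_{(m)}$ be the ordered labels.

\begin{lemma}\label{lemma:step}
Suppose that the $(k+1)^{st}$ edge of Prim's algorithm has label $U_{(i)}$. Given that the two algorithms agree in the first $k$ steps, they disagree in the next one with probability at most
$$\sum_{j\le i<j'}e^{-\beta(U_{(j')}-U_{(j)})}.$$
\end{lemma}
\begin{proof}
Let $W$ be the vertex set built in $k$ steps, and let $w$ be its last vertex. Let $g=(a,b)$, with $a\in W$, be the next edge of Prim's algorithm. By \cite[Subsection 2.3]{K24}, every edge on the tree path from $w$ to $a$ has a smaller label than $g$. Hence the effective resistance $R$ between $w$ and $V\setminus W$ is at most $\sum_{j\le i}e^{\beta U_{(j)}}$.

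The walk is at $w$, and the next edge that it adds is the one through which it leaves $W$. The probability of leaving through $f$ equals the current through $f$ in the unit current flow from $w$ to $V\setminus W$. This is at most $c(f)R$. Every $f\in\partial W\setminus\{g\}$ has label larger than $U_{(i)}$, so summing over $f$ completes the proof.
\end{proof}

\section{\texorpdfstring{$\wst^\beta$}{WST} on finite random electric networks}\label{sec:finite}

From now on the labels are random. We write $\lambda:=m/\beta$, and $\re$ denotes a uniformly chosen edge, independent of the labels.

\subsection{Heuristics behind the universal law}

This subsection is not used in the proofs.

Since $U_e$ is uniform and independent of $\tau_e$, each edge lies in a window of width $ds/\beta$ just above its own threshold with probability $ds/\beta$. The geometry of $G$ determines where the thresholds are, but it has no effect on this probability. So the rescaled gaps $\beta\Delta_e$ of the edges outside $M$ have intensity $\lambda$ on every graph. If the corresponding swaps do not interact, the constants of Theorem \ref{thm:law} are the integrals (\ref{eq:integrals}).

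The real issue is interaction. Compare the problem of choosing the lightest $m/2$ of $m$ labelled objects. There, every chosen object can be swapped with every other one, and the additions and the removals contribute separately to the entropy. In a graph, an added edge should determine the removed one, which halves the entropy. The reason is percolation: when the endpoints of a typical edge become connected, one of the two clusters is small. Its boundary is then unlikely to contain a third edge with nearly the same label.

\subsection{Bounds on every graph}\label{subsec:bounds}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
a) Entropy is subadditive, so $\Ent(\beta)\le\sum_eh(q_e)$. Bridges contribute nothing. For any other edge, integrate over $U_e$, using (\ref{eq:marginal}) and (\ref{eq:integrals}):
$$\E\,h(q_e)\le\frac1\beta\int_{-\infty}^\infty h(\phi(s))\,ds=\frac{\pi^2}{3\beta}.$$
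This is the entropy bound. Since $Z(\beta)\ge1$, (\ref{eq:thermo}) gives $\E\,\Ex(\T)\le\pi^2m/(3\beta^2)$. By Lemma \ref{lemma:swaps} b),
$$|\T\setminus M|\le|\{e:0<U_e-\tau_e\le2/\beta\}|+\frac\beta2\,\Ex(\T),$$
and the right side has expectation at most $(2+\pi^2/6)\lambda\le4\lambda$.

b) We may assume $\lambda\le1/2$. Any $r$ of the spacings $U_{(j+1)}-U_{(j)}$ have joint density at most $m^r$. Therefore $\E\,e^{-\beta(U_{(j')}-U_{(j)})}\le\lambda^{j'-j}$. The index $i$ in Lemma \ref{lemma:step} depends only on the ordering of the edges, which is independent of the ordered labels. So the bound of that lemma has expectation at most $\sum_{r\ge1}r\lambda^r\le4\lambda$. Sum over the $|V|-1$ steps.
\end{proof}

\subsection{The clusters at the threshold}\label{subsec:merging}

First we keep the thresholds away from $0$ and $1$.

\begin{lemma}\label{lemma:ends}
Let $G$ be $3$-edge-connected, and let $0<\delta\le1$. Then $\P(\tau_\re\le\delta/d_\re)\le\delta$,
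$$\kappa(\delta):=\E\,|\{e\in M:U_e>1-\delta\}|\le m\delta^{3/2},\quad\text{and}\quad\P(\tau_\re>1-\delta)\le3\sqrt\delta .$$
\end{lemma}
\begin{proof}
If $\tau_e\le t$, then each endpoint of $e$ is incident to an edge of label at most $t$. This proves the first bound.

Put $D(u):=\sum_e\P(\tau_e>1-u)$, so that $\kappa(\delta)=\int_0^\delta D(u)\,du$. Let $k$ be the number of clusters of $\{f:U_f\le1-\delta\}$; then $\E[k-1]=\kappa(\delta)$. By $3$-edge-connectivity, at least $3(k-1)/2$ edges join different clusters. An edge $e$ does so exactly when both $U_e$ and $\tau_e$ exceed $1-\delta$. Taking expectations, we get
$$\delta\kappa'(\delta)=\delta D(\delta)\ge\tfrac32\kappa(\delta).$$
Thus $\kappa(\delta)\delta^{-3/2}$ is nondecreasing, and it is at most $\kappa(1)\le m$. Finally, $D$ is nondecreasing, so $D(\delta)\le\kappa(2\delta)/\delta\le3m\sqrt\delta$ for $\delta\le1/2$. For $\delta>1/2$ the last bound is trivial.
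\end{proof}

The next lemma says that the smaller cluster is small on the natural scale $1/\tau_e$, uniformly over all graphs.

\begin{lemma}\label{lemma:merging}
For every $\delta\in(0,1)$ there is an $A=A(\delta)$ such that, on every finite connected graph without bridges,
$$\P\big(\delta/d_\re\le\tau_\re\le1-\delta\ \text{ and }\ \tau_\re\,\vol(C_\re)\ge A\big)\le\delta .$$
\end{lemma}
\begin{proof}
For $s\ge1$, consider the event
$$B_e(s):=\big\{\delta/d_e\le\tau_e\le1-\delta,\ \ s\le\tau_e\,\vol(C_e)<2s\big\}.$$
We split it according to the number $N_e$ of edges between the two clusters.

\emph{1) Merges with few edges between the clusters account for few edges.} For $g\in M$, let $C(g)$ be the smaller of the two clusters that $g$ merges in Kruskal's algorithm. Call $g$ relevant if $s\le U_g\vol(C(g))<2s$. If $C(g)$ and $C(g')$ intersect and $U_g<U_{g'}$, then $C(g')$ contains both clusters merged by $g$, so $\vol(C(g'))\ge2\vol(C(g))$. Hence the sets $C(g)$ of the relevant edges are disjoint, and their volumes sum to at most $2m$.

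Suppose that $e\notin M$, that $B_e(s)$ holds and that $\tau_eN_e<s^{2/3}$. Then $g=e^*$ is relevant. The number of edges outside $M$ with partner $g$ is
$$N_e<s^{2/3}/U_g\le s^{-1/3}\vol(C(g)).$$
So there are at most $2ms^{-1/3}$ such edges $e$. Given the other labels, $e\notin M$ has probability $1-\tau_e$, which is at least $\delta$ on $B_e(s)$. Therefore
\begin{equation}\label{eq:few}
\P\big(B_\re(s),\ \tau_\re N_\re<s^{2/3}\big)\le\frac2\delta\,s^{-1/3}.
\end{equation}

\emph{2) Merges with many edges between the clusters are unlikely.} Fix $e=(x,y)$ and $t\in(0,1)$. Let $\omega$ be Bernoulli($t$) percolation on $G-e$, with law $\P_t$ and with clusters $C_x$ and $C_y$. If these are distinct, let $N$ be the number of edges of $G-e$ between them. Consider
$$H_t:=\big\{C_x\ne C_y,\ \ t\,\vol(C_x)<2s,\ \ tN\ge s^{2/3}\big\}.$$
Let $S_1$ be the sum of $\omega_f-t$ over the edges of $G-e$ that touch $C_x$. Let $S_2$ be the same sum over the edges that touch $C_x$ but not $C_y$. The edges between the clusters are closed, so $S_2-S_1=tN$ on $H_t$.

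Explore $C_x$ edge by edge. On $H_t$, this exhibits $S_1$ as the position of a random walk with i.i.d.~centered Bernoulli($t$) steps after at most $2s/t$ steps. The same is true for $S_2$: first reveal all edges touching $C_y$, and then explore $C_x$ through the remaining edges. On $H_t$, one of the two walks reaches the absolute value $a:=s^{2/3}/2$. By the maximal form of Bernstein's inequality,
$$\P_t(H_t)\le4\exp\Big(-\frac{a^2}{4s+2a/3}\Big)\le4e^{-s^{1/3}/18}.$$

Now let $t$ increase in the process $\{f\ne e:U_f\le t\}$. Each closed edge opens at rate $1/(1-t)$, so the clusters of $x$ and $y$ merge at rate $N/(1-t)$. On $H_t$, and for $t\le1-\delta$, this rate is at most $2s/(\delta t)$. Since $\vol(C_e)\ge d_e$, the event $B_e(s)$ forces $\delta/d_e\le\tau_e<2s/d_e$. Allowing either cluster to be the smaller one, we obtain
\begin{equation}\label{eq:many}
\begin{aligned}
\P\big(B_e(s),\ \tau_eN_e\ge s^{2/3}\big)&\le2\int_{\delta/d_e}^{2s/d_e}\frac{2s}{\delta t}\cdot4e^{-s^{1/3}/18}\,dt\\
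&=\frac{16s}\delta\log\Big(\frac{2s}\delta\Big)e^{-s^{1/3}/18}.
\end{aligned}
\end{equation}

The bounds (\ref{eq:few}) and (\ref{eq:many}) are summable over $s=1,2,4,\ldots$, and they do not depend on $G$. So a large enough power of two can be taken for $A$.
\end{proof}

\subsection{The effective resistance is carried by one edge}\label{subsec:resistance}

\begin{prop}\label{prop:resistance}
For every cold sequence, in probability,
$$\beta\tau_\re\to\infty,\qquad\beta(1-\tau_\re)\to\infty,\qquad\eta_\re\to0\qquad\text{and}\qquad\rho_\re\to1 .$$
\end{prop}
\begin{proof}
Coldness gives $d_\re/\beta\to0$ in probability, and in particular $\beta\to\infty$. So the first two limits follow from Lemma \ref{lemma:ends}.

Reveal the labels of $G-e$ in increasing order up to $\tau_e$. This determines $C_e$ and $e^*$, and the remaining labels of $G-e$ are i.i.d.~$\mathrm{Unif}[\tau_e,1]$. Hence the conditional mean of $\eta_e$ is at most $\vol(C_e)/(\beta(1-\tau_e))$. By Lemmas \ref{lemma:ends} and \ref{lemma:merging}, outside an event of probability $2\delta+3\sqrt\delta$,
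$$\frac{\vol(C_\re)}{\beta(1-\tau_\re)}\le\frac{A(\delta)}{\delta^2}\cdot\frac{d_\re}\beta .$$
As $\delta$ is arbitrary, $\eta_\re\to0$ in probability.

By (\ref{eq:cut}), it remains to bound $\rho_\re$ from above. We use that all spanning trees have the same number of edges. With $\xi_e:=q_e-\one[e\in M]$, this says that $\E\,\xi_\re=0$. Lemma \ref{lemma:swaps} b) gives $\sum_e|\xi_e|\Delta_e\le2\,\qE\,\Ex(\T)$. So by Theorem \ref{thm:bounds} a), for every $K>0$,
\begin{equation}\label{eq:tail}
\beta\,\E\big[|\xi_\re|\,;\,\beta\Delta_\re>K\big]\le\frac{\beta^2}K\cdot\frac{2\,\E\,\Ex(\T)}m\le\frac7K .
\end{equation}
On the complementary event, integrate over $s=\beta(U_\re-\tau_\re)$, using (\ref{eq:marginal}) and the first two limits. For fixed $K$,
$$\beta\,\E\big[\xi_\re\,;\,\beta\Delta_\re\le K\big]=\E\,\psi_K(\log\rho_\re)+o(1),$$
where
$$\psi_K(a):=\int_{-K}^K\big(\phi(s-a)-\one[s<0]\big)\,ds .$$
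The function $\psi_K$ is bounded, continuous and increasing, and $\psi_K(0)=0$. By (\ref{eq:cut}), the negative part of $\psi_K(\log\rho_\re)$ has expectation $o(1)$. Since $\E\,\xi_\re=0$, we conclude for every $\eps>0$ that
$$\psi_K(\eps)\,\limsup_{n\to\infty}\P(\log\rho_\re>\eps)\le\frac7K .$$
As $K\to\infty$ we have $\psi_K(\eps)\to\eps$, so the limit superior is $0$.
\end{proof}

\subsection{Comparing \texorpdfstring{$\wst^\beta$}{WST} with independent swaps}\label{subsec:swaps}

\begin{proof}[Proof of Theorem \ref{thm:law}]
In steps 1)--3) we integrate over $s=\beta(U_\re-\tau_\re)$ with the other labels fixed. Then we pass to the limit by Proposition \ref{prop:resistance} and bounded convergence.

\emph{1) The distances.} For fixed $K$,
$$\beta\,\E\big[|\xi_\re|\,;\,\beta\Delta_\re\le K\big]\to\int_{-K}^K\big|\phi(s)-\one[s<0]\big|\,ds .$$
By (\ref{eq:tail}) we may let $K\to\infty$, and we get $\beta\,\E|\xi_\re|\to2\log2$. Since $\sum_e|\xi_e|=2\,\qE|\T\setminus M|$, this is the first asymptotic formula. The second follows from $\qE|\T\setminus\T'|=\sum_eq_e(1-q_e)$ and
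$$\beta\,\E[q_\re(1-q_\re)]=\E\int_{-\beta\tau_\re}^{\beta(1-\tau_\re)}\big(\phi(1-\phi)\big)(s-\log\rho_\re)\,ds\to1 .$$

\emph{2) An upper bound on $\log Z$.} Let $\eps_e$ be the minimum of $1/2$ and the right side of (\ref{eq:pair}). It does not depend on $U_e$, and $\eps_\re\to0$ in probability. We use the chain rule for entropy, revealing first the edges outside $M$. If $e\in M$, then the state of $e^*$ is revealed before that of $e$, and it predicts the state of $e$ up to the error (\ref{eq:pair}). Hence
$$\Ent(\beta)\le\sum_{e\notin M}h(q_e)+\sum_{e\in M}\min\{h(q_e),h(\eps_e)\},$$
and so
$$\frac{\E\,\Ent(\beta)}\lambda\le\E\int_0^\infty h\big(\phi(s-\log\rho_\re)\big)\,ds+\E\int_{-\infty}^\infty\min\{h(\phi(s)),h(\eps_\re)\}\,ds\to\frac{\pi^2}6 .$$
For every fixed $a>0$, the sequence $(G,a\beta)$ is also cold. Insert the last bound for it into the second identity of (\ref{eq:thermo}). Theorem \ref{thm:bounds} a) provides the domination needed for the reverse Fatou lemma, and we obtain
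\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac{\E\log Z(\beta)}\lambda\le\frac{\pi^2}6\int_1^\infty\frac{da}{a^3}=\frac{\pi^2}{12}.
\end{equation}

\emph{3) The trees of $\Q$ give a matching lower bound.} Let $I$ be the set of leading edges. By Lemma \ref{lemma:swaps} a), the contribution of $\Q$ to $Z(\beta)$ is
$$Z_\Q:=\prod_{e\in I}\big(1+e^{-\beta\Delta_e}\big).$$
If $e\notin M$, then every other edge outside $M$ with the same partner belongs to $\partial C_e\setminus\{e,e^*\}$. So $e$ is leading whenever $\eta_e<e^{-\beta\Delta_e}$. Consequently,
\begin{equation}\label{eq:lower}
\frac{\E\log Z_\Q}\lambda\ge\E\int_0^{\beta(1-\tau_\re)}\one[\eta_\re<e^{-s}]\,\log(1+e^{-s})\,ds\to\frac{\pi^2}{12}.
\end{equation}
Since $\qP(\T\in\Q)=Z_\Q/Z(\beta)\le1$, the bounds (\ref{eq:upper}) and (\ref{eq:lower}) prove part a).

\emph{4) The length and the entropy.} By steps 2) and 3), the convex functions $a\mapsto\lambda^{-1}\E\log Z(a\beta)$ converge pointwise on $(0,\infty)$ to $\pi^2/(12a)$. Therefore their derivatives at $a=1$ converge too, which gives $\beta\,\E\,\Ex(\T)\sim\pi^2\lambda/12$. Now (\ref{eq:thermo}) yields $\E\,\Ent(\beta)\sim\pi^2\lambda/6$.
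\end{proof}

We record a consequence of this proof. The variable $Y:=\sum_{e\notin M}\log(1+e^{-\beta\Delta_e})$ satisfies $Y\ge\log Z_\Q$ and $\E\,Y\le\pi^2\lambda/12$. So for every cold sequence,
\begin{equation}\label{eq:L1}
\E\,|Y-\log Z_\Q|=o(\lambda)\quad\text{and}\quad\E\,|\log Z(\beta)-\log Z_\Q|=o(\lambda).
\end{equation}

\subsection{Agreement of the models and the lightest trees}\label{subsec:spectrum}

Let $\G$ be the $\sigma$-field generated by $M$ and the labels of its edges. Given $\G$, the labels $U_e$, $e\notin M$, are independent and $\mathrm{Unif}[\tau_e,1]$ \cite[Subsection 3.1]{K24}. We show that the conditional intensity of the gaps is asymptotically deterministic.

\begin{lemma}\label{lemma:intensity}
Consider a cold sequence with $m\to\infty$ and an integrable function $g:[0,\infty)\to[0,1]$. For $e\notin M$, put $p_e:=\E[g(\beta\Delta_e)\mid\G]$. Then
$$\E\,\Big|\sum_{e\notin M}p_e-\lambda\int_0^\infty g\,\Big|=o(\lambda)\quad\text{and}\quad\E\sum_{e\notin M}p_e^2=o(\lambda).$$
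\end{lemma}
\begin{proof}
Given $\tau_e$, the event $e\notin M$ has probability $1-\tau_e$. So for every nonnegative function $F$,
\begin{equation}\label{eq:palm}
\E\sum_{e\notin M}\frac{F(\tau_e)}{1-\tau_e}=m\,\E\,F(\tau_\re).
\end{equation}
In particular, $\Lambda:=\sum_{e\notin M}(1-\tau_e)^{-1}$ has mean $m$.

Let $N_\delta:=|\{e\notin M:U_e>1-\delta\}|$. Then $\E[N_\delta\mid\G]\le\delta\Lambda$. On the other hand, $N_\delta$ is a $\mathrm{Bin}(m,\delta)$ variable minus the number of edges of $M$ with label above $1-\delta$. By Lemma \ref{lemma:ends},
$$\delta\,\E(m-\Lambda)_+\le\E|N_\delta-\delta m|\le\sqrt{\delta m}+m\delta^{3/2}.$$
Taking $\delta=m^{-1/2}$, we get $\E|\Lambda-m|=2\,\E(m-\Lambda)_+\le4m^{3/4}=o(m)$.

Write $\gamma:=\int_0^\infty g$. We have $p_e=(\beta(1-\tau_e))^{-1}\int_0^{\beta(1-\tau_e)}g$, so (\ref{eq:palm}) gives
$$\E\,\Big|\frac{\gamma\Lambda}\beta-\sum_{e\notin M}p_e\Big|=\lambda\,\E\int_{\beta(1-\tau_\re)}^\infty g\quad\text{and}\quad\E\sum_{e\notin M}p_e^2\le\lambda\gamma\,\E\min\Big\{1,\frac\gamma{\beta(1-\tau_\re)}\Big\}.$$
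Both are $o(\lambda)$ by Proposition \ref{prop:resistance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
The graphs are simple, so the sequence is cold whenever $\lambda$ is bounded.

a) Suppose that $\lambda\to\lambda_0\in(0,\infty)$. By Theorem \ref{thm:law} a), $\P(\T\in\Q)\to1$. Given $\U$ and this event, each leading edge is added independently with probability $\phi(\beta\Delta_e)$. Since $\phi(s)\le\log(1+e^{-s})$, the first estimate of (\ref{eq:L1}) shows that $\E\sum_{e\notin M\cup I}\phi(\beta\Delta_e)\to0$.

So, up to $o(1)$ in total variation, $\T\setminus M$ is obtained by selecting every $e\notin M$ independently with probability $\phi(\beta\Delta_e)$. Given only $\G$, these selections are still independent. Their probabilities are the $p_e$ of Lemma \ref{lemma:intensity} for $g=\phi$. In probability, $\sum p_e\to\lambda_0\log2$ and $\sum p_e^2\to0$. This gives the Poisson limit, and hence $\P(\T=M)\to2^{-\lambda_0}$.

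If $\lambda\to0$, then $\P(\T=M)\to1$ by Theorem \ref{thm:bounds} a). If $\lambda\to\infty$, note that $\qP(\T=M)=1/Z(\beta)$ is increasing in $\beta$. So $\limsup\P(\T=M)\le2^{-\lambda_0}$ for every $\lambda_0$, and the limit is $0$. The general case follows by passing to subsequences.

b) Take $\beta=m$. Apply Lemma \ref{lemma:intensity} to $g=1-e^{-f}$, where $f\ge0$ is continuous with compact support:
$$\E\exp\Big(-\sum_{e\notin M}f(m\Delta_e)\Big)=\E\prod_{e\notin M}(1-p_e)\to\exp\Big(-\int_0^\infty(1-e^{-f})\Big).$$
Thus $\{m\Delta_e:e\notin M\}$ converges to a rate one Poisson process.

Fix $K$. By the first estimate of (\ref{eq:L1}), with probability tending to $1$, every $e\notin M$ with $m\Delta_e\le K$ is leading. By the second estimate and the tightness of $Z_\Q$, we have $Z(m)-Z_\Q\to0$ in probability. A tree $T\notin\Q$ with $m\,\Ex(T)\le K$ would contribute at least $e^{-K}$ to this difference. So, with probability tending to $1$, the values $m\,\Ex(T)$ in $[0,K]$ are exactly the subset sums of $\{m\Delta_e:e\notin M\}$ in $[0,K]$, with multiplicity. The $k$ smallest subset sums are continuous functions of the $k$ smallest points, and part b) follows.

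c) and d) Let $(G,\beta)$ be cold with $\lambda\to\infty$. Apply Lemma \ref{lemma:intensity} to $g(s)=\log(1+e^{-s})$. Given $\G$, the variable $Y$ is a sum of independent terms in $[0,1]$, so its conditional variance is at most its conditional mean. Hence $Y/\lambda\to\pi^2/12$ in probability. Combine this with (\ref{eq:L1}), and replace $\beta$ by $a\beta$. For every $a>0$,
\begin{equation}\label{eq:pressure}
\lambda^{-1}\log Z(a\beta)\to F(a):=\frac{\pi^2}{12a}\quad\text{in probability.}
\end{equation}

Put $y(T):=\beta\,\Ex(T)/\lambda$, $\mathcal N(y):=|\{T:y(T)\le y\}|$ and $y_a:=-F'(a)=\pi^2/(12a^2)$. Given $\U$, the mean of $e^{\pm b\lambda y(T)}$ under $\wst^{a\beta}(G)$ is $Z((a\mp b)\beta)/Z(a\beta)$. By (\ref{eq:pressure}) and Markov's inequality with a small $b>0$, we get $y(\wst^{a\beta}(G))\to y_a$ in probability. So, with probability tending to $1$, the trees with $|y(T)-y_a|\le\eps$ contribute at least half of $Z(a\beta)$. On this event,
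$$\mathcal N(y_a+\eps)\ge\tfrac12Z(a\beta)\,e^{a\lambda(y_a-\eps)},\quad\text{while always}\quad\mathcal N(y_a)\le Z(a\beta)\,e^{a\lambda y_a}.$$
Since $F(a)+ay_a=\pi\sqrt{y_a/3}$, and $a$ and $\eps$ are arbitrary, it follows that for every $y>0$,
\begin{equation}\label{eq:count}
\lambda^{-1}\log\mathcal N(y)\to\pi\sqrt{y/3}\quad\text{in probability.}
\end{equation}

The concentration for $a=1$ gives $\mathcal N(y_1-\eps)\le k_0\le\mathcal N(y_1+\eps)$ with probability tending to $1$. With (\ref{eq:count}), this proves d). For c), choose $\beta:=\pi^2m/(6\log k)$, so that $\log k=\lambda\pi\sqrt{y_1/3}$. Then (\ref{eq:count}) shows that $y(T_k)\to y_1$ in probability. This means that $\Ex(T_k)\sim\pi^2m/(12\beta^2)=3(\log k)^2/(\pi^2m)$.
\end{proof}

\section{Zero temperature on infinite networks}\label{sec:infinite}

In a finite graph, every edge is either the smallest edge of a cut or the largest edge of a cycle. This is why the weighted tree freezes. For a closed subspace of an infinite-dimensional $\ell^2$ space, the corresponding alternative does not follow from linear algebra, because a coordinate projection of a closed subspace need not be closed. We show that it holds almost surely for i.i.d.~labels on a unimodular network.

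\subsection{Basics of unimodular networks and dimension}

Let $X$ be a random connected graph or simplicial complex of bounded degree. Let $E$ be its set of edges or of $k$-simplices, and let $o\in E$ be a root. We assume that $(X,o)$ is \emph{unimodular} \cite{AL}. This means that
\begin{equation}\label{eq:mtp}
\E\sum_{e\in E}F(X,o,e)=\E\sum_{e\in E}F(X,e,o)
\end{equation}
for every nonnegative, measurable, isomorphism-invariant $F$. Examples are a Cayley graph rooted at a uniform edge at the identity, the component of a uniform root in a finite complex, and local limits of the latter. Adding i.i.d.~labels on $E$ preserves (\ref{eq:mtp}). A property that holds almost surely at $o$ holds almost surely at every $e\in E$.

We identify the real space $\ell^2(E)$ with the square-summable chains by fixing orientations. This choice affects only signs. A bounded operator on $\ell^2(E)$ is \emph{equivariant} if it is a measurable function of the unrooted labelled network that commutes with isomorphisms. A closed subspace $H$ is equivariant if its orthogonal projection $P_H$ is. In that case we put
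$$\dim H:=\E\,P_H(o,o).$$
Clearly $\dim H+\dim H^\perp=1$. The \emph{determinantal measure} of $H$ is the law of a random subset of $E$ that contains each finite set $S$ with probability $\det(P_H(e,f))_{e,f\in S}$; see \cite{Ly09}.

We recall the standard rank inequality, with its proof.

\begin{lemma}\label{lemma:rank}
If $A$, $H$ and $H'$ are equivariant and $AH\subseteq H'$, then
$$\dim H-\dim(H\cap\ker A)\le\dim H'.$$
\end{lemma}
\begin{proof}
Let $W$ be the partial isometry in the polar decomposition of $AP_H$. It is equivariant, $W^*W=P_H-P_{H\cap\ker A}$, and $WW^*\le P_{H'}$. Applying (\ref{eq:mtp}) to $W(e,f)^2$ gives $\E(W^*W)(o,o)=\E(WW^*)(o,o)$.
\end{proof}

\subsection{Square-summable cuts and cycles}

Let $D_\beta$ be multiplication by $e^{-\beta U_e/2}$ on $\ell^2(E)$. It is bounded and invertible.

\begin{theorem}\label{thm:alternative}
Let $H\subseteq\ell^2(E)$ be an equivariant closed subspace that does not depend on the labels. Almost surely, every $e\in E$ satisfies exactly one of the following:
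\begin{itemize}
\item[(i)] $e$ has the smallest label in the support of some $w\in H$;
\item[(ii)] $e$ has the largest label in the support of some $z\in H^\perp$.
\end{itemize}
Let $B(H)$ be the set of elements that satisfy (i). Then $\P(o\in B(H))=\dim H$. Almost surely, as $\beta\to\infty$,
$$P_{D_\beta H}(e,e)\to\one[e\in B(H)]\quad\text{for every }e\in E.$$
In other words, the determinantal measure of $D_\beta H$ converges to the point mass at $B(H)$.
\end{theorem}
\begin{proof}
\emph{1) Two thresholds.} With $t$ ranging over $[0,1]$, $\sup\emptyset:=0$ and $\inf\emptyset:=1$, define
\begin{align*}
\tau_e^-&:=\sup\{t:\exists\,w\in H\text{ with }w(e)\ne0\text{ and }U_f>t\ \ \forall f\in\supp w\setminus\{e\}\},\\
\tau_e^+&:=\inf\{t:\exists\,z\in H^\perp\text{ with }z(e)\ne0\text{ and }U_f<t\ \ \forall f\in\supp z\setminus\{e\}\}.
\end{align*}
These are measurable. For example, a suitable $w$ exists if and only if the projection onto $H\cap\ell^2(\{U>t\}\cup\{e\})$ has a positive diagonal entry at $e$, and this projection is a limit of alternating products of two projections. Neither threshold depends on $U_e$.

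If $\tau_e^+<\tau_e^-$, then there are $w\in H$ and $z\in H^\perp$ whose supports meet exactly in $e$. This contradicts $\langle w,z\rangle=0$. So $\tau_e^-\le\tau_e^+$. For the same reason, (i) and (ii) exclude each other.

\emph{2) The thresholds agree.} Fix $N\ge1$, and put $t_i:=i/N$ and $H_i:=H\cap\ell^2(\{U>t_i\})$. Almost surely $H_0=H$ and $H_N=\{0\}$. Restrict the elements of $H_i$ to the coordinates with labels in $(t_i,t_{i+1}]$. The kernel of this map is $H_{i+1}$. If $w\in H_i$ and $w(e)\ne0$, then $\tau_e^-\ge t_i$. So the image lies in $\ell^2(S_i)$, where
$$S_i:=\{e:t_i<U_e\le t_{i+1}\text{ and }\tau_e^-\ge t_i\}.$$
By Lemma \ref{lemma:rank} and the independence of $U_o$ and $\tau_o^-$,
$$\dim H_i-\dim H_{i+1}\le\P(o\in S_i)=\frac1N\,\P(\tau_o^-\ge t_i).$$
Summing over $0\le i<N$ and letting $N\to\infty$ gives $\dim H\le\E\,\tau_o^-$. The same argument for $H^\perp$ and the labels $1-U_e$ gives $1-\dim H\le1-\E\,\tau_o^+$. Therefore
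$$\E\,\tau_o^+\le\dim H\le\E\,\tau_o^- .$$
Together with step 1), this shows that almost surely $\tau_e^-=\tau_e^+=:\tau_e$ for every $e$, and that
\begin{equation}\label{eq:meantau}
\E\,\tau_o=\dim H .
\end{equation}
Almost surely $U_e\ne\tau_e$ for every $e$. If $U_e<\tau_e$, then (i) holds, and if $U_e>\tau_e$, then (ii) holds. In particular, $\P(o\in B(H))=\E\,\tau_o=\dim H$.

\emph{3) Convergence.} Let $e$ satisfy (i), with a witness normalized by $w(e)=1$. Projecting the unit vector at $e$ onto the line spanned by $D_\beta w$, we get
$$P_{D_\beta H}(e,e)\ge\frac{(D_\beta w)(e)^2}{\|D_\beta w\|^2}=\Big(1+\sum_{f\ne e}w(f)^2e^{-\beta(U_f-U_e)}\Big)^{-1}.$$
The right side tends to $1$ by dominated convergence. If $e$ satisfies (ii), use $(D_\beta H)^\perp=D_\beta^{-1}H^\perp$. The same computation with $D_\beta^{-1}z$ shows that $1-P_{D_\beta H}(e,e)\to1$.
\end{proof}

\subsection{The wired and the free forest}\label{subsec:forests}

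Let $G$ be a Cayley graph of $\Gamma$. Let $\bigstar\subseteq\ell^2(E)$ be the closure of the gradients of finitely supported functions, so that $\bigstar\subseteq\diamondsuit^\perp$. We use the following known facts.
\begin{itemize}
\item[(F1)] Given $\U$, the laws of $\mathsf{WSF}^\beta$ and $\mathsf{FSF}^\beta$ are the determinantal measures of $D_\beta\bigstar$ and $D_\beta(\diamondsuit^\perp)$. This is the transfer current theorem \cite{BLPS}.
\item[(F2)] The wired uniform spanning forest and $\wmsf$ have expected degree $2$ \cite{BLPS,LPS}. The free uniform spanning forest has expected degree $2+2b_1(\Gamma)$ \cite{Ly09}.
\item[(F3)] If $\Gamma$ is amenable, then $\fmsf=\wmsf$ a.s.~\cite{LPS}. If $\Gamma$ is nonamenable, then the expected degree of $\fmsf$ is unbounded over the Cayley graphs of $\Gamma$ \cite{Th15,Th16}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:forests}]
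By (F1) and Theorem \ref{thm:alternative}, the wired and the free forest converge to $B(\bigstar)$ and $B(\diamondsuit^\perp)$. Condition (ii) shows that $B(\diamondsuit^\perp)=\lmsf$. The identity $\P(o\in B(H))=\dim H$ says that each limit has the same expected degree as the corresponding forest at $\beta=0$. By (F2), these degrees are $2$ and $2+2b_1(\Gamma)$.

Let $e\in\wmsf$. Then one endpoint of $e$ has a finite cluster $C$ in $\{f:U_f<U_e\}$ that does not contain the other endpoint. So $e$ has the smallest label in the support of the gradient of $\one_C$, and $e\in B(\bigstar)$. Thus $\wmsf\subseteq B(\bigstar)$. Both have expected degree $2$, so they are almost surely equal. This proves a).

The inclusion $\bigstar\subseteq\diamondsuit^\perp$ gives $B(\bigstar)\subseteq B(\diamondsuit^\perp)$. An edge outside $\fmsf$ is the largest edge of a finite cycle, so it is not in $\lmsf$. This proves the inclusions in b). Nested invariant subgraphs are almost surely equal exactly when their expected degrees agree. This gives the rest of b), and together with (F3) it gives the last statement of the theorem.
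\end{proof}

\subsection{The local limit of minimum spanning acycles}\label{subsec:acycles}

\begin{proof}[Proof of Theorem \ref{thm:acycles}]
Let $(X,o)$ be the local limit. The boundary operator $\partial$ on $\ell^2(E)$ is bounded. We apply Theorem \ref{thm:alternative} to $H=(\ker\partial)^\perp$, both on $X$ and on $X_n$. Denote the resulting sets by $B$ and $B_n$, and the thresholds of the roots by $\tau$ and $\tau_n$. By (ii), $B$ is the set described in the theorem. Also by (ii), $B_n$ is the output of the greedy algorithm, so it is the minimum spanning acycle.

Couple the rooted complexes so that their balls of radius $r_n$ are isomorphic, where $r_n\to\infty$ almost surely. Use the same labels on these balls, and independent labels elsewhere. Then $U_o$ is common to all the complexes, and it is independent of $(\tau,\tau_n)$.

Fix $t\in(0,1]$, and let $\Pi_t$ be the projection onto $\ell^2(\{U\le t\})$. Let $\nu^t$ and $\nu_n^t$ be the spectral measures at the root of $(\partial\Pi_t)^*(\partial\Pi_t)$ on $X$ and on $X_n$. They are supported in a fixed interval $[0,C]$ with $C>1$. Each moment is determined by a labelled ball, so $\nu_n^t\to\nu^t$ weakly, almost surely.

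On $X_n$ the operator is an integer matrix. So the product of its nonzero eigenvalues is a positive integer. As in \cite{Lu}, this gives
$$\E\,\nu_n^t\big((0,\eps)\big)\le\frac{\log C}{\log(1/\eps)}\quad\text{for }0<\eps<1 .$$
Together with the weak convergence, it follows that
\begin{equation}\label{eq:atoms}
\nu_n^t(\{0\})\to\nu^t(\{0\})\quad\text{in probability.}
\end{equation}

On $\{U_o\le t\}$, the atom at $0$ is positive exactly when some element of $\ker\partial$ supported in $\{U\le t\}$ is nonzero at the root. So on this event, $\tau<t$ implies $\nu^t(\{0\})>0$, and $\nu_n^t(\{0\})>0$ implies $\tau_n\le t$. By (\ref{eq:atoms}),
$$t\,\P(\tau<t<\tau_n)=\P(U_o\le t,\ \tau<t<\tau_n)\to0 .$$
Integrating $\P(\tau<t<\tau_n)$ over $t$ gives $\E(\tau_n-\tau)_+\to0$. Moreover, (\ref{eq:meantau}) and (\ref{eq:atoms}) with $t=1$ give
$$\E\,\tau_n=1-\E\,\nu_n^1(\{0\})\to1-\E\,\nu^1(\{0\})=\E\,\tau .$$
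Hence $\E|\tau_n-\tau|\to0$. This expectation is the probability that the root belongs to exactly one of $B_n$ and $B$.

Finally, we pass from the root to balls. For $\eps>0$, choose a $\{0,1\}$-valued function of a labelled ball of fixed radius that equals $\one[o\in B]$ with probability at least $1-\eps$. By what we have proved, the same function equals $\one[o\in B_n]$ with probability at least $1-\eps-o(1)$. Apply this function at every simplex. By (\ref{eq:mtp}) and the degree bound, the probability of an error within distance $r$ of the root is at most $C_r(\eps+o(1))$, both on $X$ and on $X_n$. For large $n$, the outputs in this ball coincide on the two complexes. Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
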